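\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Dom}{\mathsf{Dom}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\hL}{\widehat{\mathscr{L}}}
\newcommand{\Leff}{\mathscr{L}_{\mathsf{eff}}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\hg}{\widehat{g}}

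\begin{document}

\title[Reduction of dimension by a shift]{Reduction of dimension by shifting the low transverse modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the abstract theorem of Krej\v{c}i\v{r}\'{\i}k, Raymond, Royer and Siegl on the reduction of dimension in the norm resolvent sense. Once the low transverse modes are shifted up by the size of the gap, the theorem follows from the Cauchy--Schwarz inequality and a Neumann series. The hypotheses are unchanged, and all four constants become smaller.
\end{abstract}

\subjclass[2020]{Primary: 81Q15; Secondary: 47A10, 47A55, 35P05}
\keywords{reduction of dimension, resolvent estimates, quadratic forms, effective operator}

\maketitle

\section{Introduction}

\subsection{Motivation and context}

In this note we simplify the proof of the main theorem of Krej\v{c}i\v{r}\'{\i}k, Raymond, Royer and Siegl \cite[Theorem 1.1]{KRRS}. That theorem compares an operator $\LL=S^*S+T$ with its block diagonal part $\hL$ relative to the projection $\Pi$ on the low modes of $T$. The error is expressed through the commutator $[S,\Pi]$ and a lower bound $\gamma$ for the remaining modes. It is applied in \cite{KRRS} to the Born--Oppenheimer approximation, to thin layers and to strong Robin couplings; see \cite{CPS} for a recent dimensional reduction with zero-range interactions.

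The original proof estimates the difference of the two forms in the graph norms of $\LL$ and $\hL$. This requires a priori bounds on $\Pi^\bot\Phi$ and $S\Pi^\bot\Phi$ for $\Phi\in\Dom(\LL)$, obtained by absorption, and another pair of bounds on $\Dom(\hL)$. Five inequalities are then combined \cite[Proposition 2.6]{KRRS}, and a duality lemma converts the outcome into a resolvent estimate.

Our observation is that these a priori bounds are unnecessary if one compares
\[
\LL+\gamma\Pi\qquad\text{and}\qquad\hL+\gamma\Pi\,.
\]
The forms of these operators agree up to a factor $1\pm a$, where $a=\|[S,\Pi]\|/\sqrt\gamma$. The difference $D$ of their inverses is therefore of order $a$, and its compression $\Pi D\Pi$ is of order $a^2$. The four constants of the theorem are then just bounds for the norms of $MDM$, $MD$, $DM$ and $D$, where $M=z+\gamma\Pi$.

The tools are known, and we only claim their combination with this shift. The commutator identity \eqref{eq.mixed} comes from the proof of \cite[Proposition 2.6]{KRRS}. Two-sided form inequalities were inverted to obtain norm resolvent convergence in thin layers by Krej\v{c}i\v{r}\'{\i}k, Raymond and Tu\v{s}ek \cite[Section 6]{KRT}. The comparison of a positive form with its block diagonal part, including the quadratic error for the compressed inverse, is found for projections of finite rank in the work of Grubi\v{s}i\'c \cite{G}, which builds on Drma\v{c} and Hari \cite{DH}. In numerical analysis, an estimate like \eqref{eq.CS} is called a strengthened Cauchy--Schwarz inequality, and its consequences \eqref{eq.forms} are standard (see \cite{EV}). None of these results is assumed below: we use only the basic theory of closed forms and self-adjoint operators \cite{Kato}.

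\subsection{Reduction of dimension in an abstract setting}

Let $\Hc$ be the direct integral of Hilbert spaces $\Hc_s$ over a measure space $\Sigma$, and let $T$ act in each fiber as a non-negative self-adjoint operator $T_s$. Fix thresholds $\gamma_s$ with
\[
\gamma=\inf_{s\in\Sigma}\gamma_s>0\,.
\]
The orthogonal projection $\Pi$ acts in $\Hc_s$ as the spectral projection $\Pi_s=\mathbf 1_{[0,\gamma_s)}(T_s)$, and $\Pi^\bot=1-\Pi$. Let $S$ be a densely defined operator on $\Hc$ such that $\Pi\,\Dom(S)\subset\Dom(S)$ and $[S,\Pi]$ has a bounded extension. We put
\[
a=\frac{\|[S,\Pi]\|}{\sqrt\gamma}\,,\qquad
\LL=S^*S+T\,,\qquad
\hL=\Pi\LL\Pi+\Pi^\bot\LL\Pi^\bot\,.
\]
As in \cite{KRRS}, both operators are understood in the form sense, and the form of $\LL$ is assumed to be densely defined and closed; see Section \ref{sec.def}.

\begin{theorem}\label{th.main}
Let $z\in\rho(\hL)$ and $\hR=(\hL-z)^{-1}$. Let $\eta_1,\dots,\eta_4$ be any numbers such that
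\begin{equation}\label{eq.eta}
\eta_1\geq a^2\gamma+2a|z|+\frac a\gamma|z|^2\,,\qquad
\eta_2,\eta_3\geq a+\frac a\gamma|z|\,,\qquad
\eta_4\geq\frac a\gamma\,.
\end{equation}
If
\begin{equation}\label{eq.small}
1-\eta_1\|\hR\|-\eta_2>0\,,
\end{equation}
then $z\in\rho(\LL)$, and $R=(\LL-z)^{-1}$ satisfies
\begin{align}
\|R-\hR\|&\leq\eta_1\|R\|\|\hR\|+\eta_2\|R\|+\eta_3\|\hR\|+\eta_4\,,\label{eq.diff}\\
\|R\|&\leq\frac{(\eta_3+1)\|\hR\|+\eta_4}{1-\eta_1\|\hR\|-\eta_2}\,.\label{eq.res}
\end{align}
\end{theorem}

\begin{remark}
The statement of \cite[Theorem 1.1]{KRRS} is the special case
\begin{align*}
\eta_1&=\tfrac3{\sqrt2}\Big(a^2\gamma+2a(1+a)|z|+\big(2+\tfrac a{\sqrt2}\big)\tfrac a\gamma|z|^2\Big),&
\eta_2&=\tfrac3{\sqrt2}\Big(a(1+a)+\big(2+\tfrac a{\sqrt2}\big)\tfrac a\gamma|z|\Big),\\
\eta_3&=\tfrac3{\sqrt2}\Big(a\big(1+\tfrac a{\sqrt2}\big)+\big(2+\tfrac a{\sqrt2}\big)\tfrac a\gamma|z|\Big),&
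\eta_4&=\tfrac3{\sqrt2}\big(2+\tfrac a{\sqrt2}\big)\tfrac a\gamma\,.
\end{align*}
These numbers satisfy \eqref{eq.eta} term by term, with a factor $3/\sqrt2$ to spare. The separate result of \cite{KRRS} on non-self-adjoint Robin layers is not considered here.
\end{remark}

\subsection{From shifted inverses to resolvents}

The following lemma removes the shift. When $M$ is a scalar, it amounts to the usual way of moving a resolvent estimate from one spectral parameter to another.

\begin{lemma}\label{lem.shift}
Let $\LL$ and $\hL$ be any two self-adjoint operators on $\Hc$, and let $z\in\rho(\hL)$. Let $M$ be a bounded operator such that $A=\LL-z+M$ and $\hA=\hL-z+M$ have bounded inverses on $\Hc$. Suppose that $D=A^{-1}-\hA^{-1}$ satisfies
\[
\|MDM\|\leq\eta_1\,,\qquad\|MD\|\leq\eta_2\,,\qquad\|DM\|\leq\eta_3\,,\qquad\|D\|\leq\eta_4\,.
\]
Then \eqref{eq.small} implies $z\in\rho(\LL)$, \eqref{eq.diff} and \eqref{eq.res}.
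\end{lemma}

\begin{proof}
Set $Y=D(1+M\hR)$, so that
\[
\|Y\|\leq\eta_4+\eta_3\|\hR\|\,,\qquad\|MY\|\leq\eta_2+\eta_1\|\hR\|<1\,.
\]
Since $\hA\hR=1+M\hR$, we have $\hR+Y=A^{-1}(1+M\hR)$. This operator takes its values in $\Dom(\LL)$, and applying $\LL-z=A-M$ gives
\[
(\LL-z)(\hR+Y)=1-MY\,.
\]
The right-hand side is invertible by the Neumann series, so $\LL-z$ is onto. Hence $z\in\rho(\LL)$: this is automatic for non-real $z$, and for real $z$ the kernel of $\LL-z$ is orthogonal to its range. The same identity now yields
\[
R-\hR=Y+RMY\qquad\text{and}\qquad R=(\hR+Y)(1-MY)^{-1}\,.
\]
Taking norms, we obtain \eqref{eq.diff} and \eqref{eq.res}.
\end{proof}

\subsection{Organization of the paper}

Section \ref{sec.abstract} contains the precise definitions and the proof of Theorem \ref{th.main}. Section \ref{sec.examples}, which is not needed for the proof, illustrates the role of the two orders $a$ and $a^2$.

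\section{Abstract reduction of dimension}\label{sec.abstract}

\subsection{Definition of the operators}\label{sec.def}

Inner products and forms are linear in their second argument, and we write $Q(\Phi)$ for $Q(\Phi,\Phi)$. Let $\sigma$ be the measure on $\Sigma$ and $q_s$ the closed form of $T_s$. Following \cite{KRRS}, the form of $T$ is
\[
Q_T(\Phi)=\int_\Sigma q_s(\Phi_s)\,\mathrm d\sigma(s)\,.
\]
Its domain consists of the $\Phi\in\Hc$ with $\Phi_s\in\Dom(q_s)$ for which $q_s(\Phi_s)$ and $q_s(\Pi_s\Phi_s)$ are measurable in $s$ and the integral is finite. By the spectral theorem,
\[
q_s(\Phi_s)=q_s(\Pi_s\Phi_s)+q_s(\Pi_s^\bot\Phi_s)\,,\qquad q_s(\Pi_s^\bot\Phi_s)\geq\gamma\|\Pi_s^\bot\Phi_s\|_{\Hc_s}^2\,.
\]
Thus $\Pi$ preserves $\Dom(Q_T)$, and on this domain
\begin{equation}\label{eq.T}
Q_T(\Phi)=Q_T(\Pi\Phi)+Q_T(\Pi^\bot\Phi)\geq\gamma\|\Pi^\bot\Phi\|^2\,.
\end{equation}
The fibered structure plays no further role.

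The self-adjoint operator $\LL$ is associated with the form
\[
Q(\Phi)=\|S\Phi\|^2+Q_T(\Phi)\,,\qquad\Dom(Q)=\Dom(S)\cap\Dom(Q_T)\,,
\]
which is densely defined and closed by hypothesis. Since $\Pi$ preserves $\Dom(Q)$, the restrictions of $Q$ to the closed subspaces $\Pi\Hc$ and $\Pi^\bot\Hc$ are densely defined and closed forms in these subspaces. They define self-adjoint operators $\Leff\geq0$ and $\LL^\bot\geq\gamma$. The operator $\hL$ is $\Leff\oplus\LL^\bot$, and its form is
\[
\hQ(\Phi)=Q(\Pi\Phi)+Q(\Pi^\bot\Phi)\,,\qquad\Dom(\hQ)=\Dom(Q)\,.
\]

\subsection{Comparison of the shifted inverses}

Set $A=\LL+\gamma\Pi$ and $\hA=\hL+\gamma\Pi$. Their forms, both defined on $\Dom(Q)$, are
\[
E(\Phi)=Q(\Phi)+\gamma\|\Pi\Phi\|^2\,,\qquad\hE(\Phi)=E(\Pi\Phi)+E(\Pi^\bot\Phi)\,.
\]
The point of the shift is that \eqref{eq.T} gives
\begin{equation}\label{eq.coercive}
E(\Phi)\geq\|S\Phi\|^2+\gamma\|\Phi\|^2\,.
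\end{equation}
In particular $A\geq\gamma$ and $\hA\geq\gamma$, so both operators have inverses lying between $0$ and $1/\gamma$.

\begin{proposition}\label{prop.D}
The operator $D=A^{-1}-\hA^{-1}$ satisfies
\[
\|D\|\leq\frac a\gamma\qquad\text{and}\qquad\|\Pi D\Pi\|\leq\frac{a^2}\gamma\,.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th.main}]
Take $M=z+\gamma\Pi$. Then $\|M\|\leq\gamma+|z|$ and
\[
MDM=\gamma^2\,\Pi D\Pi+\gamma z\,(\Pi D+D\Pi)+z^2D\,.
\]
By Proposition \ref{prop.D}, the norms of $MDM$, $MD$, $DM$ and $D$ are at most the respective right-hand sides in \eqref{eq.eta}. Lemma \ref{lem.shift} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.D}]
As $\|D\|\leq1/\gamma$, we may assume that $a<1$. For $\Phi\in\Dom(Q)$, write $u=\Pi\Phi$ and $v=\Pi^\bot\Phi$. By \eqref{eq.T},
\[
E(\Phi)=E(u)+E(v)+2\Re\langle Su,Sv\rangle\,.
\]
Since $[S,\Pi]u=\Pi^\bot Su$ and $[S,\Pi]v=-\Pi Sv$, we have
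\begin{equation}\label{eq.mixed}
\langle Su,Sv\rangle=\langle[S,\Pi]u,Sv\rangle-\langle Su,[S,\Pi]v\rangle\,.
\end{equation}
The Cauchy--Schwarz inequality and \eqref{eq.coercive} give
\begin{equation}\label{eq.CS}
|\langle Su,Sv\rangle|\leq a\big(\sqrt\gamma\|u\|\cdot\|Sv\|+\|Su\|\cdot\sqrt\gamma\|v\|\big)\leq a\sqrt{E(u)E(v)}\,.
\end{equation}
Now $2a\sqrt{E(u)E(v)}$ is at most $aE(u)+aE(v)$, and also at most $a^2E(u)+E(v)$. Therefore
\begin{equation}\label{eq.forms}
(1-a)\hE(\Phi)\leq E(\Phi)\leq(1+a)\hE(\Phi)\qquad\text{and}\qquad(1-a^2)E(u)\leq E(\Phi)\,.
\end{equation}

To invert these inequalities, fix $f\in\Hc$ and set $g=\langle f,A^{-1}f\rangle$ and $\hg=\langle f,\hA^{-1}f\rangle$. Since $\langle f,\Phi\rangle=E(A^{-1}f,\Phi)$, the Cauchy--Schwarz inequality for $E$ reads
\[
|\langle f,\Phi\rangle|^2\leq g\,E(\Phi)\qquad\text{for all }\Phi\in\Dom(Q)\,,
\]
with equality at $\Phi=A^{-1}f$. Thus $g$ is the best constant in this inequality, and likewise $\hg$ is the best constant for $\hE$. The first part of \eqref{eq.forms} then implies
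\begin{equation}\label{eq.g1}
(1-a)g\leq\hg\leq(1+a)g\,.
\end{equation}
If $f\in\Pi\Hc$, then $\langle f,\Phi\rangle=\langle f,u\rangle$. Using $\hE(u)=E(u)$ and the second part of \eqref{eq.forms}, we find
\[
|\langle f,\Phi\rangle|^2\leq g\,E(u)\leq g\,\hE(\Phi)\,,\qquad
|\langle f,\Phi\rangle|^2\leq\hg\,E(u)\leq\frac{\hg}{1-a^2}\,E(\Phi)\,,
\]
whence
\begin{equation}\label{eq.g2}
(1-a^2)g\leq\hg\leq g\,.
\end{equation}
Finally, $\langle f,Df\rangle=g-\hg$ and $0\leq g\leq\|f\|^2/\gamma$. So $|\langle f,Df\rangle|$ is at most $a\|f\|^2/\gamma$ for all $f$ by \eqref{eq.g1}, and at most $a^2\|f\|^2/\gamma$ for $f\in\Pi\Hc$ by \eqref{eq.g2}. As $D$ is self-adjoint, these are the two claimed bounds.
\end{proof}

\section{Examples}\label{sec.examples}

\subsection{Semiclassical Born--Oppenheimer approximation}

Let $\Sigma=\R$ with a fixed fiber, let $S=-ih\partial_s$, and let $T$ and $\Pi$ be independent of $h>0$. In addition to the standing hypotheses, assume that $s\mapsto\Pi_s$ is $C^1$ in norm with bounded derivative, so that $a=\mathcal O(h)$. Fix $c_0,C_0>0$ and consider $z$ with
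\[
|z|\leq C_0h\,,\qquad\dist(z,\Sp(\Leff))\geq c_0h\,.
\]
For small $h$ we have $\|\hR\|=\mathcal O(h^{-1})$, and we can take $\eta_1=\mathcal O(h^2)$ and $\eta_2,\eta_3,\eta_4=\mathcal O(h)$. Thus \eqref{eq.small} holds, \eqref{eq.res} gives $\|R\|=\mathcal O(h^{-1})$, and \eqref{eq.diff} gives $\|R-\hR\|=\mathcal O(1)$. Since $\LL^\bot\geq\gamma$, we conclude that
\[
\|(\LL-z)^{-1}-(\Leff-z)^{-1}\Pi\|=\mathcal O(1)\,,
\]
as in \cite[Proposition 3.2]{KRRS}. The bound on $\Pi D\Pi$ is what makes this work. The bound on $D$ alone would give $\eta_1=\mathcal O(h)$, which does not ensure \eqref{eq.small}.

\subsection{A two-level system}

Let $\Sigma$ be a point, $\Hc=\C^2$, $\gamma=1$ and
\[
T=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad
\Pi=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
S=\begin{pmatrix}0&0\\a&1\end{pmatrix},\qquad a>0\,.
\]
Then $\|[S,\Pi]\|=a$, and
\[
A=\begin{pmatrix}1+a^2&a\\a&2\end{pmatrix},\qquad
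D=\frac1{2+a^2}\begin{pmatrix}a^2/(1+a^2)&-a\\-a&a^2/2\end{pmatrix}.
\]
As $a\to0$ we have $\|D\|\sim a/2$ and $\|\Pi D\Pi\|\sim a^2/2$. Both powers of $a$ in Proposition \ref{prop.D} are therefore optimal.

\end{document}
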